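\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\def\eps{\varepsilon}
\def\Tr{{\rm Tr}\,}

\begin{document}
\title{Strong Szeg\H{o} Limit Theorem for Curved Domains\\ in Several Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of Toeplitz determinants indexed by the lattice
points of a dilated $C^2$ domain in $\R^d$, with an error smaller than any
power of the dilation parameter. Apart from corrections carried by nearly
tangent slices of the domain, the logarithm of the determinant is an explicit
polynomial of degree $d+1$ in the logarithm of the symbol. For Wiener--Hopf
determinants we obtain a closed formula with no such corrections. The proofs
rest on a $d$-dimensional form of a combinatorial identity of Soshnikov.
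\end{abstract}

\section{Introduction}

Let $f(\theta)=\sum_{k\in\Z^d}\hat f(k)e^{ik\cdot\theta}$ be a $C^\infty$
function on the $d$-dimensional torus with $\sup|{\rm Im}f|<\pi/2$. For a
finite set $X\subset\Z^d$ put
\begin{equation}
D_X(f)=\det\Bigl(\widehat{e^f}(x-y)\Bigr)_{x,y\in X}.
\end{equation}
The eigenvalues of this matrix lie in the right half-plane, and $\log D_X(f)$
denotes the sum of their principal logarithms. By Andr\'eief's identity,
$D_X(f)$ is the mean of $\exp\sum_jf(\theta_j)$ for $|X|$ random points with
joint density proportional to $|\det(e^{ix\cdot\theta_j})_{x,j}|^2$. This is
the free Fermi gas with Fermi sea $X$. For $d=1$ and $X=\{1,\dots,n\}$ the
points are the eigenvalues of a Haar unitary matrix, and the strong Szeg\H{o}
theorem [Sz] reads
\begin{equation}\label{szego}
\log D_X(f)=n\hat f(0)+\sum_{m\ge1}m\hat f(m)\hat f(-m)+o(1).
\end{equation}

We study the corresponding problem for
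$$\Lambda=L\Omega\cap\Z^d,\qquad L\to\infty,$$
where $\Omega\subset\R^d$ is a bounded open set with $C^2$ boundary. The aim
is a formula whose error tends to zero, so that it describes the determinant
itself. Volume and surface terms for multidimensional Toeplitz determinants
go back to Linnik [Li] and Doktorskii [Do]. Expansions reaching the constant
term are known for boxes ([Se], [Th], [Di]). For curved domains, even for the
disc, we know of no result past the surface term. More is known about the
continuous analogue. There Widom found the surface term [W1] and, for
$C^\infty$ boundaries, proved that a complete expansion exists [W2];
Roccaforte computed its third coefficient [R]. See [Sob] for two terms on
piecewise $C^1$ domains, and [P] for polygons and further references.

To state the result we need some notation. Let $\cE$ be the family of
subspaces of $\R^d$ spanned by subsets of $\{k\in\Z^d:|k|\le L\}$. It
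contains $\{0\}$ and $\R^d$. For $E\in\cE$ of dimension $r$ let
$f_E(\theta)=\sum_{k\in E\cap\Z^d}\hat f(k)e^{ik\cdot\theta}$, and
\begin{equation}\label{theta}
\Theta_E(f)=\frac1{(r+1)!}
\sum_{\substack{k_1+\dots+k_{r+1}=0\\ k_j\in E\cap\Z^d}}
|{\det}_E(k_1,\dots,k_r)|\;\hat f(k_1)\cdots\hat f(k_{r+1}),
\end{equation}
where $\det_E$ is computed in a basis of the lattice $E\cap\Z^d$, and
$\Theta_{\{0\}}(f)=\hat f(0)$. Define $\Psi_E(X)$, by induction on $\dim E$,
through
\begin{equation}\label{psi}
\log D_X(f_E)=\sum_{F\in\cE,\ F\subset E}\Psi_F(X).
\end{equation}
This makes sense because $f_E$ is an average of translates of $f$. For
example, $\Psi_{\{0\}}(X)=|X|\hat f(0)$, and
$\Psi_E(X)=\log D_X(f_E)-|X|\hat f(0)$ if $E$ is a line.

The sets $V=L\Omega\cap(x+E)$ with $x\in\Lambda$ will be called the
{\it slices} parallel to $E$, written $V\parallel E$. For $F\subset E$ the
matrix defining $D_\Lambda(f_F)$ is block diagonal with respect to them. So
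$\Psi_E$ is additive over slices, and
\begin{equation}\label{exact}
\log D_\Lambda(f)=\sum_{E\in\cE}\ \sum_{V\parallel E}\Psi_E(V\cap\Z^d).
\end{equation}

A bounded open set in a Euclidean space is {\it $\rho$-regular} if its
boundary is $C^2$ and every boundary point is touched by a ball of radius
$\rho$ from inside and by another from outside. Fix $0<\delta<1$, as small as
we please. A slice is {\it regular} if it is $L^\delta$-regular in its own
plane or if $E=\{0\}$; otherwise it is {\it singular}. We write $\chi$ for the
Euler characteristic.
\medskip

\noindent{\bf Theorem 1}. {\it For every $N$, uniformly in $E\in\cE$ and in
regular slices $V\parallel E$,
\begin{equation}\label{slice}
\Psi_E(V\cap\Z^d)=\chi(V)\,\Theta_E(f)+O(L^{-N}).
\end{equation}
Consequently
\begin{equation}\label{main}
\log D_\Lambda(f)=\sum_{E\in\cE}\Biggl(\Theta_E(f)
\sum_{\substack{V\parallel E\\ \rm regular}}\chi(V)
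+\sum_{\substack{V\parallel E\\ \rm singular}}\Psi_E(V\cap\Z^d)\Biggr)
+O(L^{-N}).
\end{equation}}

For large $L$ the set $L\Omega$ is itself regular. Hence the whole
$d$-dimensional part of the determinant is the constant
$\chi(\Omega)\Theta_{\R^d}(f)$. For $d=1$ we recover (\ref{szego}).
\medskip

\noindent{\bf Remark 1}. If $\Omega$ is convex with positive curvature, the
singular slices have diameter $O(L^\delta)$. Indeed, at each boundary point
$\Omega$ lies between two tangent balls of fixed radii (Blaschke's rolling
theorem). Cutting by a plane through that point multiplies both radii by the
same factor, so each slice $V$ is $(c\,{\rm diam}V)$-regular. In this case
(\ref{main}) consists of an explicit polynomial and of determinants of size
$O(L^{(d-1)\delta})$.
\medskip

\noindent{\bf Remark 2}. We do not evaluate these small determinants, and
they cannot be left out. Let $\Omega$ be the unit disc, $f=2\cos\theta_1$, and
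let $L$ be just above an integer. The top row of $\Lambda$ is then a single
point, and it contributes $\log\widehat{e^f}(0)$ in place of Szeg\H{o}'s
constant $1$.
\medskip

For planar convex domains, however, the singular slices are negligible for
almost all sizes. Given a primitive vector $v\in\Z^2$, let $n_v$ be the number
of lines parallel to $v$ that meet $\Lambda$.
\medskip

\noindent{\bf Corollary}. {\it Let $d=2$, let $\Omega\ni0$ be convex, and fix
$0<\eta<1/2$. There is a set of values of $L$, meeting $[L_0,2L_0]$ in measure
$O(L_0^{2\eta})$, outside which for every $N$
\begin{align}
\begin{split}\label{plane}
\log D_\Lambda(f)&=|\Lambda|\hat f(0)
+\sum_{\pm v}n_v\sum_{m\ge1}m\hat f(mv)\hat f(-mv)\\
&\quad+\frac16\sum_{k_1+k_2+k_3=0}|\det(k_1,k_2)|\,
\hat f(k_1)\hat f(k_2)\hat f(k_3)+O(L^{-N}).
\end{split}
\end{align}
The first sum runs over primitive vectors up to sign.}
\medskip

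We follow the route by which Soshnikov [So] proved the central limit theorem
on the classical groups: write the cumulants as counts of lattice paths, and
show that these counts cancel. Let $k=(k_1,\dots,k_\ell)$ be vectors with sum
zero. Put $[\ell]=\{1,\dots,\ell\}$ and $k_S=\sum_{j\in S}k_j$. For a bounded
set $V$ and a locally finite measure $\nu$ invariant under translation by each
$k_j$, define
\begin{equation}\label{s}
s_\nu(V;k)=\sum_{m=1}^\ell\frac{(-1)^{m-1}}m
\sum_{\emptyset=S_0\subsetneq\dots\subsetneq S_m=[\ell]}
\nu\{p:\ p+k_{S_i}\in V,\ 0\le i<m\}.
\end{equation}
The chains here correspond to ordered partitions of $[\ell]$ into the blocks
$S_i\setminus S_{i-1}$. There are fewer than $2^\ell\ell!$ of them, so
\begin{equation}\label{trivial}
|s_\nu(V;k)|\le2^\ell\ell!\,\nu(V).
\end{equation}

\noindent{\bf Lemma 1}. {\it Let $\nu$ be counting measure on $\Z^d$. For
small $t$,
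$$\log D_X(tf)=\sum_{\ell\ge1}\frac{t^\ell}{\ell!}
\sum_{k_1+\dots+k_\ell=0}s_\nu(X;k)\,\hat f(k_1)\cdots\hat f(k_\ell).$$}

The cancellation is expressed in terms of
$$a=a(k)=\sum_j|k_j|,\qquad\sigma=\sigma(k)=\min_{|n|=1}\max_j|n\cdot k_j|.$$
Note that $\sigma>0$ exactly when the $k_j$ span the space.

\begin{center}{\bf Main Combinatorial Lemma}\end{center}

{\it There is an absolute constant $\kappa$ with the following property. Let
$V\subset\R^r$ be $\rho$-regular, let $k_1,\dots,k_\ell\in\R^r$ have sum zero,
and suppose that $\rho\sigma>\kappa a^2$. Then
$$s_\nu(V;k)=\begin{cases}\chi(V)\,\nu(\Pi)&\text{if }\ell=r+1,\\
0&\text{if }\ell>r+1,\end{cases}$$
where $\Pi=\{u_1k_1+\dots+u_rk_r:0\le u_j<1\}$.}
\medskip

\noindent{\bf Remark 3}. For an interval this is the identity of [So], which
descends from the work of Kac [K] and Spohn [Sp]. In higher dimensions $s_\nu$
is the connected density correlation function of a Fermi gas. The two values
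in the lemma were discovered in that setting by Tam, Claassen and Kane [TCK]
and by Tam and Kane [TK]. The latter paper interprets the case $\ell=r+1$
through a triangulation, taken fine enough to reflect the topology of $V$, and
deduces the case $\ell>r+1$ from it. We use their triangulation. What we add
is a proof under a condition uniform in $\ell$ and $V$, a bound on $s_\nu$
when the condition fails, and the passage from cumulants to determinants.
\medskip

Granting the two lemmas, we prove the theorem and its corollary.
\medskip

\noindent{\bf Proof of Theorem 1}. The family $\cE$ has $O(L^{d^2})$ members,
and each has at most $|\Lambda|$ slices. So (\ref{main}) follows from
(\ref{exact}) and (\ref{slice}). For $E=\{0\}$, (\ref{slice}) is exact. Let
$r=\dim E\ge1$ and $X=V\cap\Z^d$. All constants below are independent of $L$,
$E$ and $V$.

M\"obius inversion of (\ref{psi}) gives
$\Psi_E(X)=\sum_{F\subset E}\mu(F)\log D_X(f_F)$. For $G\in\cE$ the sum
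$\sum_{G\subset F\subset E}\mu(F)$ equals $1$ if $G=E$ and $0$ otherwise.
Chains in $\cE$ have at most $d+1$ members, so $\sum|\mu(F)|\le CL^{p}$ with
$p=p(d)$. We also have $|\chi(V)|\le CL^d$. To see this, combine
(\ref{trivial}) with the Main Combinatorial Lemma, for Lebesgue measure and
orthogonal vectors $k_1,\dots,k_r$ of small fixed length. Now put
$$\Delta(t)=\sum_{F\subset E}\mu(F)\log D_X(tf_F)-\chi(V)\Theta_E(f)\,t^{r+1}.$$
Choose a bounded connected complex neighbourhood $U$ of $[0,1]$ on which
$|{\rm Im}(tf)|$ stays below a constant smaller than $\pi/2$. For $t\in U$ the
numerical ranges of all the matrices involved lie in a fixed compact subset of
the right half-plane. Thus $\Delta$ is holomorphic in $U$, and
\begin{equation}\label{apriori}
\sup_U|\Delta|\le CL^{p+d}.
\end{equation}

By Lemma 1, the coefficient of $t^\ell/\ell!$ in the first term of $\Delta$ is
$$\sum_{k_1+\dots+k_\ell=0}w(k)\,s_\nu(X;k)\prod_j\hat f(k_j),\qquad
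w(k)=\sum_{{\rm span}(k)\subset F\subset E}\mu(F).$$
Let $T=cL^{\delta/(d+1)}$ with $c>0$ small, and suppose that $a\le T$. Then
${\rm span}(k)\in\cE$, so $w(k)$ is $1$ if the $k_j$ span $E$ and $0$
otherwise. If they span $E$, some $r$ of them form, in orthonormal coordinates
on $E$, a matrix of norm at most $a$ whose determinant has modulus at least
$1$. Therefore, within $E$, we have $\sigma\ge a^{1-r}/\sqrt r$, and
$L^\delta\sigma>\kappa a^2$ by the choice of $T$. We apply the Main
Combinatorial Lemma in the plane of $V$, with counting measure on its lattice
points, for which $\nu(\Pi)=|\det_E(k_1,\dots,k_r)|$. It shows that the terms
with $a\le T$ cancel the corresponding terms of $\chi(V)\Theta_E(f)t^{r+1}$.

For the other terms let $R=\max(1,\sum|\hat f(k)|)$. Since
$a\le\ell\max|k_j|$ and $f$ is smooth, for every $q$
$$\sum_{a>T}a^d\prod_j|\hat f(k_j)|\le C_q\,T^{-q}\ell^{\,q+d+1}R^\ell .$$
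Fix $t_0\le1/(4R)$ such that the disc $|t|\le t_0$ lies in $U$. Using
(\ref{trivial}) and $|\det_E|\le a^d$, and summing over $\ell$, we get
\begin{equation}\label{disc}
\max_{|t|\le t_0}|\Delta(t)|\le C_qL^{p+d}\,T^{-q}.
\end{equation}
By the two-constants theorem [Ra, \S4.3] there is $\omega\in(0,1)$, depending
only on $U$ and $t_0$, such that
$$|\Delta(1)|\le\Bigl(\max_{|t|\le t_0}|\Delta|\Bigr)^{\omega}
\Bigl(\sup_U|\Delta|\Bigr)^{1-\omega}.$$
Hence (\ref{apriori}) and (\ref{disc}) give
$|\Delta(1)|\le C_qL^{p+d}T^{-q\omega}$. As $q$ is arbitrary, this is
(\ref{slice}).\hfill$\Box$
\medskip

\noindent{\bf Proof of the Corollary}. Let $h(u)=\sup_{x\in\Omega}u\cdot x$,
so that $h(u)\ge c|u|$. Exclude those $L$ for which
${\rm dist}(Lh(u),\Z)<L^{\eta-1}$ for some primitive $u$ with
$|u|\le L^{\eta/2}$. In $[L_0,2L_0]$ there are $O(L_0^\eta)$ relevant vectors
$u$, and each excludes measure $O(L_0^\eta)$.

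Let $L$ be one of the remaining values, and let $|v|\le L^{\eta/2}$. The
lattice lines parallel to $v$ are the lines $u\cdot x\in\Z$ with $u=v^\perp$.
They are at distance at least $L^{\eta/2-1}$ from the two tangents of
$L\Omega$ parallel to $v$. An inner tangent disc of radius $cL$ shows that the
chords at exactly this distance from a tangent have length at least
$c'L^{\eta/4}$. By concavity of the chord length, so do all chords between
them. With $\delta=\eta/5$, all slices parallel to $v$ are therefore regular
intervals, and (\ref{slice}) applies to them, as it does to $L\Omega$.

If $E=\R v$ and $|v|>L^{\eta/2}$, then
$\sup|f_E-\hat f(0)|=O(|v|^{-q})$ for every $q$. Both $\Psi_E(\Lambda)$ and
$n_v\Theta_E(f)$ are then $O(L^2|v|^{-q})$, so these directions contribute
$O(L^{-N})$ to (\ref{exact}) and to (\ref{plane}).\hfill$\Box$
\medskip

Sections 2 and 3 contain the proofs of the two lemmas. In Section 4 we treat
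Wiener--Hopf determinants, for which the first $d+1$ cumulants give the whole
answer up to $O(L^{-2})$.

\section{Proof of Lemma 1}

The computation is that of [K] and [So], with the interval replaced by $X$.
Write $T(g)=(\hat g(x-y))_{x,y\in X}$. For small $t$,
$$\log D_X(tf)=\sum_{m\ge1}\frac{(-1)^{m-1}}m\,\Tr T(e^{tf}-1)^m .$$
The coefficient of $t^\ell/\ell!$ in this series is
\begin{equation}\label{cum}
\sum_{m=1}^\ell\frac{(-1)^{m-1}}m
\sum_{\substack{\ell_1+\dots+\ell_m=\ell\\ \ell_i\ge1}}
\frac{\ell!}{\ell_1!\cdots\ell_m!}\,\Tr T(f^{\ell_m})\cdots T(f^{\ell_1}).
\end{equation}
The trace is the sum of $\prod_i\widehat{f^{\ell_i}}(x_i-x_{i-1})$ over closed
paths $x_0,\dots,x_m=x_0$ in $X$. We expand each factor as a convolution and
set $p=x_0$. The trace becomes
\begin{equation}\label{trace}
\sum_{k_1+\dots+k_\ell=0}\hat f(k_1)\cdots\hat f(k_\ell)\,
\#\{p:\ p+k_{S_i}\in X,\ 0\le i<m\},
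\end{equation}
with $S_i=\{1,\dots,\ell_1+\dots+\ell_i\}$. The product of the $\hat f(k_j)$
is symmetric. So (\ref{trace}) has the same value for every chain with
$|S_i\setminus S_{i-1}|=\ell_i$. The multinomial coefficient in (\ref{cum}) is
the number of such chains, and we obtain (\ref{s}).\hfill$\Box$

\section{Proof of the Main Combinatorial Lemma}

The statement is invariant under scaling, so we take $\rho=4$. The signed
distance to $\partial V$, negative in $V$, is $C^2$ at distances less than
$4$. At distances up to $2$ its Hessian has norm at most $1/2$
[GT, \S14.6]. Compose it with a fixed smooth odd function $\psi$ such that
$0\le\psi'\le1$, $\psi(t)=t$ on $[0,1]$, and $\psi$ is constant on
$[2,\infty)$. The resulting function $\eps$ has these properties:
\begin{itemize}
\item $V=\{\eps<0\}$, $|\nabla\eps|\le1$, and $\nabla\eps$ is Lipschitz with
an absolute constant $A$.
\item The collar $\{|\eps|\le1\}$ is the disjoint union of the normal segments
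$z+tn(z)$, $z\in\partial V$, $|t|\le1$. On them $\eps=t$ and
$\nabla\eps=n(z)$.
\end{itemize}
Put $B=2(A+1)$ and $\kappa=4B$.

The next two propositions assume nothing about $\sigma$. The first adapts the
rotation and the pairing with which Spohn's identity is proved in [So, \S3].
Counting each configuration at its highest vertex is the device of Banchoff's
polyhedral Morse theory [B]. The new ingredient is the tilt $\lambda$.
\medskip

\noindent{\bf Proposition 1}. {\it Let $\ell\ge2$, and let
$\lambda_1,\dots,\lambda_\ell$ be real numbers with sum zero. Let $Z$ be the
set of $p\in V$ such that
\begin{equation}\label{Z}
|\nabla\eps(p)\cdot k_j+\lambda_j\eps(p)|\le a\,(A|k_j|+|\lambda_j|),
\qquad j=1,\dots,\ell .
\end{equation}
Then $|s_\nu(V;k)|\le2^\ell\ell!\,\nu(Z)$.}
\medskip

\noindent{\bf Proof}. For $S\subset[\ell]$ put
$\lambda_S=\sum_{j\in S}\lambda_j$ and
$$\Phi_p(S)=\eps(p+k_S)\,e^{\lambda_S},\qquad
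\tau(S)=|S|-\ell\cdot{\bf 1}\{\ell\in S\}.$$
The function $\tau$ is additive and vanishes only at $\emptyset$ and $[\ell]$.
Call the pair $(\Phi_p(S),\tau(S))$ the height of $S$, and compare heights
lexicographically. The members $S_0,\dots,S_{m-1}$ of a chain then have
distinct heights.

For an ordered partition $\pi=(B_1,\dots,B_m)$, let $Q(\pi,i)$ be the set of
$p$ such that $p+k_{S_0},\dots,p+k_{S_{m-1}}$ all lie in $V$ and $S_i$ is the
highest of $S_0,\dots,S_{m-1}$. Replace $\pi$ by its rotation
$\pi'=(B_{i+1},\dots,B_m,B_1,\dots,B_i)$, and $p$ by $p+k_{S_i}$. The $m$
points are cyclically permuted. The values of $\Phi$ are multiplied by
$e^{-\lambda_{S_i}}$, and those of $\tau$ are shifted by $-\tau(S_i)$. The
order of the heights is thus unchanged, and $Q(\pi',0)=Q(\pi,i)+k_{S_i}$.
Since $\nu$ is invariant, summation over $i$ removes the factor $1/m$ from
(\ref{s}):
$$s_\nu(V;k)=\sum_\pi(-1)^{m-1}\nu\bigl(Q(\pi,0)\bigr).$$
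Let $\cL_p$ be the family of proper nonempty subsets of $[\ell]$ that are
lower than $\emptyset$. If $p\in V$ and $S\in\cL_p$, then
$\Phi_p(S)\le\eps(p)<0$, so that $p+k_S\in V$ automatically. Therefore
\begin{equation}\label{index}
s_\nu(V;k)=\int_VI(p)\,d\nu(p),\qquad
I(p)=\sum_{\substack{S_1\subsetneq\dots\subsetneq S_n\\ S_i\in\cL_p}}(-1)^n,
\end{equation}
where the empty chain is included. As $|I|\le2^\ell\ell!$, it remains to show
that $I(p)=0$ if (\ref{Z}) fails for some $j$.

Extend $\Phi_p$ to the cube $[0,1]^\ell$ as
$\eps(p+\sum u_ik_i)\exp(\sum u_i\lambda_i)$. Its derivative in $u_j$ is a
positive multiple of $\nabla\eps(x)\cdot k_j+\lambda_j\eps(x)$, where
$|x-p|\le a$. This expression differs from its value at $p$ by at most the
right side of (\ref{Z}). So $\Phi_p$ is strictly monotone in $u_j$ on the
whole cube.

Suppose that it decreases. Then $\{j\}\in\cL_p$. If $S\in\cL_p$ and
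$j\notin S$, then $\Phi_p(S\cup\{j\})<\Phi_p(\emptyset)=\Phi_p([\ell])$, so
$S\cup\{j\}$ is proper and belongs to $\cL_p$. Given a chain in $\cL_p$, put
$S_0=\emptyset$ and let $i$ be the last index with $j\notin S_i$. Delete
$S_i\cup\{j\}$ from the chain if it is there, and insert it if it is not. This
is an involution that changes the parity of $n$, and hence $I(p)=0$.

If $\Phi_p$ increases in $u_j$, the complements of the members of $\cL_p$ form
a family that contains $\{j\}$ and is closed under adding $j$. The same
involution then applies to this family.\hfill$\Box$
\medskip

\noindent{\bf Proposition 2}. {\it If $\ell\ge r+2$ and $a>0$, then
$|s_\nu(V;k)|\le2^\ell\ell!\,\nu(Y)$, where
$$Y=\{p\in V:\ |\eps(p)|\le Ba,\ \
|\nabla\eps(p)\cdot k_j|\le Ba^2\ \text{ for all }j\}.$$}

\noindent{\bf Proof}. The conditions $\sum\lambda_j=0$ and
$\sum\lambda_jk_j=0$ are $r+1$ linear equations in $\ell>r+1$ unknowns. Choose
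a solution with $\sum\lambda_j^2=a^2$, and let $p\in Z$. Multiply the
expressions inside the absolute value in (\ref{Z}) by $\lambda_j$ and add
them. The gradient drops out, and we are left with
$$a^2|\eps(p)|\le a\sum_j\bigl(A|k_j||\lambda_j|+\lambda_j^2\bigr)\le(A+1)a^3.$$
Thus $|\eps(p)|\le(A+1)a$. Returning to (\ref{Z}), we find
$|\nabla\eps(p)\cdot k_j|\le2(A+1)a^2$. So $Z\subset Y$.\hfill$\Box$
\medskip

We now prove the lemma. Its hypothesis reads $\sigma>Ba^2$. Since
$\sigma\le a$, it implies $Ba<1$.

Let $\ell>r+1$. A point of $Y$ would lie in the collar, where $\nabla\eps$ is
a unit vector, and this would give $\sigma\le Ba^2$. So $Y$ is empty and
$s_\nu(V;k)=0$.

Let $\ell=r+1$. The $m$ rotations of an ordered partition contribute equally
to (\ref{s}), and exactly one of them has $r+1$ in its last block. Hence
$$s_\nu(V;k)=\sum_{\emptyset=S_0\subsetneq\dots\subsetneq S_n\subset[r]}
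(-1)^n\,\nu\{p:\ p+k_{S_i}\in V,\ 0\le i\le n\}.$$
Let $\Gamma$ be the lattice with basis $k_1,\dots,k_r$. Fix $p$. As $q$ runs
through $p+\Gamma$ and the chain varies, the simplices with vertices
$q+k_{S_0},\dots,q+k_{S_n}$ list, once each, the faces of the Freudenthal
triangulation of $\R^r$. Let ${\cal K}_p$ be the subcomplex of faces with all
vertices in $V$. Then
$$s_\nu(V;k)=\int_\Pi\chi({\cal K}_p)\,d\nu(p),$$
and it suffices to prove that ${\cal K}_p$ is homotopy equivalent to $V$.

Let $\eps_*$ be the function that is affine on each simplex and equals $\eps$
at the vertices. The set $\{\eps_*<0\}$ deformation retracts onto
${\cal K}_p$. Indeed, we move each point along a segment to the point obtained
by deleting its barycentric coordinates at the vertices outside $V$ and
renormalizing the rest. The function $\eps_*$ stays negative on the way.

Each $r$-simplex has diameter at most $a$, so $|\eps_*-\eps|\le a<1$. It has
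all of $k_1,\dots,k_{r+1}$ among its edge vectors. At any of its points $x$
the mean value theorem on these edges gives
$|(\nabla\eps_*-\nabla\eps(x))\cdot k_j|\le Aa^2$. Therefore
$$|\nabla\eps_*-\nabla\eps(x)|\le Aa^2/\sigma<1/2 .$$
On each normal segment of the collar, $\eps_*$ thus increases with slope at
least $1/2$, from a negative to a positive value. Its unique zero depends
continuously on the segment. Outside the collar $\eps_*$ and $\eps$ have the
same sign. Sliding along the normal segments, we deformation retract both
$\{\eps_*<0\}$ and $V$ onto $\{\eps\le-1\}$. This completes the
proof.\hfill$\Box$

\section{Wiener--Hopf determinants}

Now let $f(\xi)=\int_{\R^d}\hat f(k)e^{ik\cdot\xi}dk$ be any complex Schwartz
function. For a Schwartz function $g$, let $W_L(g)$ be the operator on
$L^2(L\Omega)$ with kernel $\hat g(x-y)$, and put $W_L(e^f)=I+W_L(e^f-1)$.
Writing $W_L(g)$ as an integral over $\xi$ of operators of rank one, we see
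that
\begin{equation}\label{trnorm}
\|W_L(g)\|_1\le(2\pi)^{-d}L^d|\Omega|\,\|g\|_{L^1}.
\end{equation}
Let $s$ denote (\ref{s}) for Lebesgue measure, and put
$$C_\ell(L)=\int s(L\Omega;k)\,\hat f(k_1)\cdots\hat f(k_\ell)\,dk,$$
where $dk=dk_1\cdots dk_{\ell-1}$ and $k_\ell=-k_1-\dots-k_{\ell-1}$. Thus
$$C_1(L)=L^d|\Omega|\hat f(0),\qquad
C_2(L)=\int|L\Omega\setminus(L\Omega-k)|\,\hat f(k)\hat f(-k)\,dk,$$
and $C_\ell$ involves only volumes of intersections of at most $\ell$
translates of $L\Omega$. Section 2, with integrals in place of sums, shows
that for small $t$
\begin{equation}\label{series}
F_L(t):=\log\det W_L(e^{tf})=\sum_{\ell\ge1}C_\ell(L)\frac{t^\ell}{\ell!}.
\end{equation}

\noindent{\bf Theorem 2}. {\it Let $\Omega$ be bounded with $C^2$ boundary.
For large $L$ the function $F_L$ continues analytically to $|t|<3$, and
\begin{equation}\label{WH}
\log\det W_L(e^f)=\sum_{\ell=1}^{d+1}\frac{C_\ell(L)}{\ell!}+O(L^{-2}).
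\end{equation}
If the sum is extended to $\ell\le N$, $N\ge d+1$, the error is
$O(L^{d-N-1})$. Moreover, for $1\le r\le d$,
\begin{equation}\label{lead}
\lim_{L\to\infty}\frac{C_{r+1}(L)}{L^{d-r}}=
\int|k_1\wedge\dots\wedge k_r|
\int_{E^\perp}\chi\bigl(\Omega\cap(y+E)\bigr)\,dy\,
\prod_{j=1}^{r+1}\hat f(k_j)\,dk,
\end{equation}
where $E={\rm span}(k_1,\dots,k_r)$. For $r=d$ the inner integral means
$\chi(\Omega)$.}
\medskip

\noindent{\bf Remark 4}. The expansion in [W2] requires a $C^\infty$ boundary
and does not give its general coefficient in closed form. Theorem 2 determines
the determinant explicitly, in every dimension, from two derivatives of the
boundary. The integrand in (\ref{lead}) appears in [TK], and the orders of
magnitude were predicted by power counting in [TCK].
\medskip

We rescale so that $\Omega$ is $4$-regular, and take $\eps$ as in Section 3.
The first lemma is an instance of the local principle for finite sections; we
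include a proof.
\medskip

\noindent{\bf Lemma 2}. {\it For large $L$ the operators $W_L(e^{tf})$,
$|t|\le3$, have uniformly bounded inverses.}
\medskip

\noindent{\bf Proof}. Let $G$ be the Fourier transform of $e^{tf}-1$; it stays
in a bounded subset of the Schwartz space. For $H\subset\R^d$ let $T_H$ be the
identity on $L^2(\R^d)$ plus the operator with kernel
${\bf 1}_H(x)G(x-y){\bf 1}_H(y)$.

Let $H=\{x:n\cdot x>b\}$. Split $t\hat f=g_++g_-$ according to the sign of
$n\cdot k$, and let $K_\pm$ be the exponential of convolution with $g_\pm$.
Then $K_+^{\pm1}$ preserve $L^2(H)$, and $K_-^{\pm1}$ preserve its orthogonal
complement. So the compression of $K_-K_+$ to $L^2(H)$ is the product of the
compressions, and each factor is inverted by compressing its inverse. This
gives $\|T_Hu\|\ge c\|u\|$ with $c=\exp(-3\|\hat f\|_{L^1})$. The same bound
holds for $H=\R^d$ and $H=\emptyset$.

Fix a large radius $\varrho$. In any ball $\{|x-z|<2\varrho\}$, the set
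$L\Omega$ differs from one of these sets $H$ by measure at most $C_\varrho/L$.
For $u$ supported in $\{|x-z|<\varrho\}$, the Hilbert--Schmidt bound inside
the larger ball and Young's inequality outside it give
$$\|(T_{L\Omega}-T_H)u\|\le
\Bigl(\|G\|_{L^2}\sqrt{2C_\varrho/L}+\int_{|k|>\varrho}|G|\Bigr)\|u\|.$$
So $\|T_{L\Omega}u\|\ge\frac c2\|u\|$ for such $u$, if first $\varrho$ and
then $L$ is large.

Take a real smooth $\varphi$ supported in $\{|x|<\varrho\}$ with
$\|\varphi\|_{L^2}=1$ and $\|\nabla\varphi\|_{L^2}\le C/\varrho$, and let
$\varphi_z=\varphi(\cdot-z)$. For any $u$ we have
$\int\|\varphi_zu\|^2dz=\|u\|^2$. By Minkowski's inequality,
$$\Bigl(\int\|[T_{L\Omega},\varphi_z]u\|^2dz\Bigr)^{1/2}
\le\frac C\varrho\,\|u\|\int|k||G(k)|\,dk .$$
Hence $\|T_{L\Omega}u\|\ge\frac c4\|u\|$ for all $u$, if $\varrho$ was chosen
large enough. Since $T_{L\Omega}-I$ is compact, the lemma
follows.\hfill$\Box$
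\medskip

\noindent{\bf Lemma 3}. {\it Let $R=\max(1,\|\hat f\|_{L^1})$. For integers
$q,M\ge0$ there is a constant $C$ such that, for all $\ell>\max(M,1)$, unit
vectors $n$, real $c_j$ and $b>0$,
$$\int(1+a)^q\prod_{j\le M}{\bf 1}\{|n\cdot k_j-c_j|\le b(1+a)^2\}
\prod_{j\le\ell}|\hat f(k_j)|\,dk\le C(2R)^\ell b^M .$$}

\noindent{\bf Proof}. Put $m=q+2M+1$. On the region $T/2\le1+a<T$, where
$T=2,4,8,\dots$, we have
$$(1+a)^q\le T^{q-m}(2\ell)^m\sum_i(1+|k_i|)^m ,$$
and $k_1,\dots,k_M$ lie in slabs of width $2bT^2$. Bound the factor with index
$\ell$ by its supremum, and integrate over the other variables independently.
Each slab gives at most $CbT^2$. Each remaining integral, with at most one
exception bounded by $C$, gives at most $R$. The region thus contributes at
most $C\ell^{m+1}R^\ell b^M/T$, and we sum over $T$.\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem 2}. By Lemma 2, $F_L$ is holomorphic in
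$|t|<3$, and
$$F_L'(t)=\Tr\bigl(W_L(e^{tf})^{-1}W_L(fe^{tf})\bigr)=O(L^d)$$
by (\ref{trnorm}). So (\ref{series}) converges at $t=1$, and Cauchy's
inequality gives
\begin{equation}\label{b1}
|C_\ell(L)|/\ell!\le C\,2^{-\ell}L^d .
\end{equation}

Let $\ell\ge d+2$ and $M<\ell$. We have $s(L\Omega;k)=L^ds(\Omega;k/L)$. By
Proposition 2 its modulus is at most $2^\ell\ell!L^d$ times the volume of
$$\{p\in\Omega:\ |\eps(p)|\le Ba/L,\ \
|\nabla\eps(p)\cdot k_j|\le Ba^2/L\ \text{ for all }j\}.$$
We integrate this volume against $\prod|\hat f(k_j)|\,dk$. Points outside the
collar occur only if $Ba>L$. By Lemma 3, with no slabs and $q=M+1$, they
contribute at most $C_M(2R)^\ell L^{-M-1}$. For $p$ in the collar we use
$${\bf 1}\{|\eps(p)|\le Ba/L\}\le\frac{B^2(1+a)^2}{(1+L|\eps(p)|)^2}$$
and apply Lemma 3 with $n=\nabla\eps(p)$ and $b=B/L$. The integral of
$(1+L|\eps|)^{-2}$ over the collar is $O(1/L)$, so we obtain the same bound.
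Therefore
\begin{equation}\label{b2}
|C_\ell(L)|/\ell!\le C_M(4R)^\ell L^{d-M-1},\qquad\ell\ge d+2,\quad\ell>M .
\end{equation}

Given $N\ge d+1$, choose $\omega\in(0,1)$ with $(8R)^\omega<2$, and then $M$
with $\omega(M+1)\ge N+1$. For $\ell>M$ take the geometric mean of (\ref{b2})
and (\ref{b1}) with weights $\omega$ and $1-\omega$. This gives
$$|C_\ell(L)|/\ell!\le C\bigl((8R)^\omega/2\bigr)^\ell L^{d-N-1},$$
which is summable in $\ell$. Each of the finitely many terms with
$N<\ell\le M$ is $O(L^{d-N-1})$, by (\ref{b2}) with $N$ in place of $M$. This
proves (\ref{WH}) and its extension.

It remains to prove (\ref{lead}). Let $\nu_y$ be $r$-dimensional Lebesgue
measure on $y+E$. Then
$$L^{r-d}s(L\Omega;k)=\int_{E^\perp}u_L(k,y)\,dy,\qquad
u_L(k,y)=L^rs_{\nu_y}(\Omega;k/L).$$
If $r<d$, the affine $r$-planes tangent to $\partial\Omega$ form a null set.
Indeed, they are the image under a $C^1$ map of a manifold of dimension
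$d-1+r(d-1-r)$, which is one less than the dimension of the space of all
affine $r$-planes. So for almost every $(k,y)$ the set $\Omega\cap(y+E)$ is
empty or $\rho$-regular for some $\rho>0$. By the Main Combinatorial Lemma,
for all large $L$,
$$u_L(k,y)=|k_1\wedge\dots\wedge k_r|\,\chi\bigl(\Omega\cap(y+E)\bigr).$$

The variable $y$ ranges over a bounded set. It is therefore enough to show
that the $u_L$ are uniformly integrable for the finite measure
$\prod|\hat f(k_j)|\,dk\,dy$. Apply Proposition 1 to $\Omega$, $\nu_y$ and
$k/L$, with $\lambda_j=\zeta_j/L$ for $j\le r$. Here $\zeta_1,\dots,\zeta_r$
are independent and uniform in $[-1,1]$, and we average over them. A point of
$Z$ satisfies
$$|\nabla\eps(p)\cdot k_j+\zeta_j\eps(p)|\le B(1+a)^2/L,\qquad j\le r .$$
Fix $0<\gamma<1$. If $|\eps(p)|\ge\gamma$, these inequalities hold with
probability at most $(B(1+a)^2/\gamma L)^r$. Such points contribute to the
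bound for $|u_L|$ at most $C\gamma^{-r}(1+a)^{2r}\nu_y(\Omega)$, an integrable
function independent of $L$. The points with $|\eps(p)|<\gamma$ fill a volume
$O(\gamma)$. We integrate their contribution over $y$, and then over $k$ for
fixed $p$ and $\zeta$, using Lemma 3 with $M=r$. The result is $O(\gamma)$,
uniformly in $L$. As $\gamma$ is arbitrary, uniform integrability follows, and
with it (\ref{lead}).\hfill$\Box$

\end{document}
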